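\documentclass[11pt]{amsart}
\usepackage{amssymb,enumerate}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem*{remarks}{Remarks}
\numberwithin{equation}{section}
\newcommand{\A}{\mathcal{A}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\sq}{\mathbf{1}_{\square}}

\begin{document}
\title{Universality of the quadratic double Dirichlet series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the double Dirichlet series $Z(s,w)$ built from quadratic
Dirichlet $L$-functions is universal as a function of two complex variables.
Every point with $\frac12<\Re(s),\Re(w)<1$ lies in a product of vertical
strips on which the translates of $Z$ approximate all holomorphic functions.
This answers a question of Andersson for the quadratic Weyl group multiple
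Dirichlet series of type $A_2$. No hypothesis on zeros of $L$-functions is
needed. We also show how a zero-free half-plane widens the strips.
\end{abstract}

\maketitle

\section{Introduction}
In \cite{An}, Andersson showed that Voronin's universality theorem \cite{Vo}
has an analogue in several complex variables: the vertical translates of the
Euler--Zagier multiple zeta-function approximate arbitrary holomorphic
functions. He asked which other multiple Dirichlet series have this property
\cite[\S12.1]{An}, and singled out the Weyl group multiple Dirichlet series
of \cite{BBCFH}. For certain series formed from characters of order at least
$3$ he announced universality in some region, unconditionally. In this paper
we treat the quadratic case. The series is
\[
Z(s,w)=\zeta_2(2s+2w-1)\sum_{n,d\text{ odd}}\frac{\chi_d(n)}{n^sd^w},
\qquad \chi_d(n)=\Bigl(\frac dn\Bigr),
\]
where $\zeta_2$ is the Riemann zeta-function without its Euler factor at $2$.
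It goes back to Goldfeld and Hoffstein \cite{GH}, and we use the
normalization of Blomer \cite{Bl}. It continues meromorphically to
$\mathbb C^2$.

Let $D_1,D_2$ be open vertical strips. We call $Z$ \emph{universal in}
$D_1\times D_2$ if
\begin{equation}\label{eq:univ}
\liminf_{T\to\infty}\frac1{T^2}\operatorname{meas}\Bigl\{(t,u)\in[T,2T]^2:
\max_{(s,w)\in K}|Z(s+it,w+iu)-f(s,w)|<\varepsilon\Bigr\}>0
\end{equation}
whenever $K=K_1\times K_2$ is a product of compact sets $K_j\subset D_j$ with
connected complements, $f$ is holomorphic near $K$, and $\varepsilon>0$. Our
main result is the following.

\begin{theorem}\label{thm:main}
There is an absolute constant $c>0$ such that, for any $0<\alpha\le\frac18$
and $\sigma_0,\nu_0\in[\frac12+2\alpha,1-2\alpha]$, the function $Z$ is
universal in
\[
\{|\Re(s)-\sigma_0|<c\alpha^3\}\times\{|\Re(w)-\nu_0|<c\alpha^3\}.
\]
\end{theorem}

Information about zeros gives wider strips, by a shorter argument. Let
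$\Theta$ be the supremum of the real parts of the zeros of all $L(s,\chi)$
with $\chi$ a real Dirichlet character.

\begin{theorem}\label{thm:theta}
If $\frac12\le a<a'\le1$ and $a'-a\le1-\Theta$, then $Z$ is universal in
\[
\{a<\Re(s)<a'\}\times\{\tfrac12<\Re(w)<1\}.
\]
\end{theorem}

\begin{remarks}\hspace{1cm}
\begin{enumerate}
\item The target $f$ is allowed to vanish. Take $f=s-R(w)$, where $R$ is a
polynomial mapping $K_2$ into the interior of $K_1$. By Rouch\'e's theorem,
the zero divisor of $Z$ contains pieces arbitrarily close to vertical
translates of the graph of $R$ over $K_2$. In particular, the real parts of
the zeros of $Z$ are dense in $(\frac12,1)^2$.

\item By Cauchy's formula, any finite list of partial derivatives of $Z$
takes a dense set of values. Hence $Z$ satisfies no algebraic partial
differential equation with constant coefficients.

\item A recent preprint \cite{OA} gives $\Theta\le\frac78$. With that input,
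Theorem~\ref{thm:theta} applies to every strip of width $\frac18$.
Theorem~\ref{thm:main} does not use \cite{OA}. On the Riemann hypothesis for
real characters, Theorem~\ref{thm:theta} covers the whole region
$\frac12<\Re(s),\Re(w)<1$ at once. We do not prove this last statement
unconditionally: our compact sets have arbitrary height and position, but
their width is restricted.

\item Any \emph{finite} set of inequivalent Dirichlet $L$-functions is jointly
universal, by work of Voronin, Gonek and Bagchi (see \cite[\S4]{Ma}). This
does not suffice for $Z$, which involves every $L(s,\chi_d)$. A twist that
steers the first few of them might correlate with $\chi_d$ for some very
large $d$, and the Euler product exponentiates any such correlation.
\end{enumerate}
\end{remarks}

\subsection*{Summary of the proof}
Following Bagchi \cite{Ba}, we replace $p^{-it}$ and $q^{-iu}$ by independent
random points $X(p)$ and $Y(q)$ of the unit circle. Blomer's mean square
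estimate justifies this (Lemma~\ref{lem:transfer}). We must then show that
the resulting random function has full support, and we do so by biasing
finitely many of the $X(p)$.

The main idea is to let the bias depend on $Y$. For primes $p$ of size
$Q^\lambda$ we give $X(p)$ a mean proportional to a weighted sum of
$\overline{Y(q)}\chi_q(p)$ over primes $q$ of size $Q$. Because the $Y(q)$ are
random, this barely moves any single $L(s,\chi_d)$, wherever its zeros may
be. The small changes in the terms $d=q$ nevertheless add up coherently, and
produce a multiple of $Q^{-\lambda s-w}$. Combining many values of $Q$ gives
any polynomial in $\lambda s+w$ (Proposition~\ref{prop:shift}), and varying
$\lambda$ gives every polynomial in $s$ and $w$.

The weights come from inverting a matrix of nearly orthogonal sums over
primes. Saias and Weingartner \cite{SW} and Booker and Thorne \cite{BT} use
this device to steer a fixed number of Euler products. We need it for a
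number of characters that grows like a power of the primes, and obtain this
from Gallagher's prime number theorem (Lemma~\ref{lem:weights}).

\section{Preliminaries}
Throughout, $d,\ell,m,n,r$ are odd positive integers, $p,q$ are odd primes,
$\sigma=\Re(s)$ and $\nu=\Re(w)$. We write $\sq$ for the indicator function of
the squares, and $\sum^\flat$ for a sum over squarefree integers. The symbol
$\chi_d(n)$ is a real character modulo $4d$ in $n$, and modulo $n$ in $d$. In
each case it is principal exactly when the other argument is a square.

By the Oka--Weil theorem, it suffices to prove \eqref{eq:univ} when $f$ is a
polynomial. We may then enlarge $K_1,K_2$ to closed rectangles. Let $\A$ be
the closure of the polynomials in $C(K)$. Fix a slightly larger product of
closed rectangles $K^+=K_1^+\times K_2^+\subset D_1\times D_2$. For
holomorphic $G$ we have $\max_K|G|^2\ll\int_{K^+}|G|^2$. Thus mean square
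estimates that hold uniformly on $K^+$ also hold in the norm of $\A$, and we
use this without comment.

\subsection{The random model}
Let $\Omega$ be the compact group of pairs $\omega=(X,Y)$ of completely
multiplicative functions from the odd positive integers to the unit circle,
with Haar probability measure. We write $\|\cdot\|_k$ for the $L^k$ norm of a
random variable. Put
\[
F_n=\sum_d\frac{Y(d)\chi_d(n)}{d^w},\qquad
\zeta_\omega=\prod_p\Bigl(1-\frac{X(p)^2Y(p)^2}{p^{2s+2w-1}}\Bigr)^{-1},\qquad
Z_\omega=\zeta_\omega\sum_n\frac{X(n)F_n}{n^s}.
\]
The series converge in mean square, since the $X(n)Y(d)$ are orthonormal. The
product converges absolutely, so $\zeta_\omega$ is a unit of $\A$ depending
continuously on $\omega$. Let $\cS\subseteq\Omega\times\A$ be the support of
the law of $(\omega,Z_\omega)$.

We need two results of Blomer \cite[Lemma~2 and Theorem~2]{Bl}. The function
$(s-1)(w-1)(s+w-\frac32)Z(s,w)$ is entire, and of polynomial growth when
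$\sigma$ and $\nu$ are bounded. Also
\begin{equation}\label{eq:blomer}
\int_{-T}^T\int_{-T}^T|Z(\tfrac12+it,\tfrac12+iu)|^2\,dt\,du
\ll_\varepsilon T^{2+\varepsilon}.
\end{equation}

\begin{lemma}\label{lem:transfer}
If $(\omega_0,f)\in\cS$ for some $\omega_0$, then \eqref{eq:univ} holds for
every $\varepsilon>0$.
\end{lemma}
\begin{proof}
Write $Z=\sum a(n,d)n^{-s}d^{-w}$, so that
$Z_\omega=\sum a(n,d)X(n)Y(d)n^{-s}d^{-w}$. We have $|a(n,d)|=\ell$ if
$\gcd(n,d)=\ell^2$, and $a(n,d)=0$ if the gcd is not a square. Hence
$\sum|a(n,d)|^2n^{-2\sigma}d^{-2\nu}$ converges uniformly on $K^+$.

Choose $\varepsilon_0>0$ with $\sigma,\nu\ge\frac12+\varepsilon_0$ on $K^+$.
For $(s,w)\in K^++(it,iu)$ with $t,u\in[T,2T]$, set
\begin{align*}
Z^*(s,w)&=\sum_{n,d}\frac{a(n,d)}{n^sd^w}
\exp\bigl(-n^{2\sigma-1}d^{2\nu-1}T^{-\varepsilon_0}\bigr)\\
&=\frac1{2\pi i}\int_{(1/\varepsilon_0)}
Z\bigl(s+(2\sigma-1)z,\,w+(2\nu-1)z\bigr)\Gamma(z)T^{\varepsilon_0z}\,dz.
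\end{align*}
With negligible error we truncate at $|\Im(z)|=\sqrt T$ and move the contour
to $\Re(z)=-\frac12$. The only pole crossed is $z=0$, and both arguments of
$Z$ now have real part $\frac12$. By \eqref{eq:blomer}, the mean square of
$Z-Z^*$ over $t,u$ is $O(T^{-\varepsilon_0/2})$.

The terms of $Z^*$ with $\max(n,d)>T$ are negligible. Let $Z^{(N)}$ be the
part of the series for $Z$ with $n,d\le N$. The mean value theorem for
Dirichlet polynomials, applied in each variable, shows that the mean square
of $Z-Z^{(N)}$ is
\[
\ll\sum_{\max(n,d)>N}|a(n,d)|^2n^{-2\sigma}d^{-2\nu}+o(1)
\qquad(T\to\infty).
\]
By the Kronecker--Weyl theorem, the translates of $Z^{(N)}$ converge in
distribution to the corresponding truncation of $Z_\omega$. Letting
$N\to\infty$, we see that the translates of $Z$ converge in distribution in
$\A$ to $Z_\omega$. The left side of \eqref{eq:univ} is therefore at least
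$\mathbb P(\max_K|Z_\omega-f|<\varepsilon)$, which is positive.
\end{proof}

By a \emph{bias} we mean a family of continuous functions $b_p$ of $Y$ with
$|b_p|\le\frac12$, all but finitely many of which vanish identically. We put
$b(m)=\prod_{p\mid m}b_p$ and
\begin{equation}\label{eq:G}
G_n=\sideset{}{^\flat}\sum_{(m,n)=1}\frac{b(m)}{m^s}F_{nm}
=\sum_d\frac{Y(d)\chi_d(n)}{d^w}
\prod_{p\nmid n}\Bigl(1+\frac{b_p\chi_d(p)}{p^s}\Bigr).
\end{equation}

\begin{lemma}\label{lem:bias}
Consider a sequence of biases in which the least $p$ with $b_p\not\equiv0$
tends to infinity. Suppose that $G_n\to G_n^\infty$ in $L^2$ for each $n$,
uniformly on $K^+$. Suppose also that $\|G_n\|_2\ll n^{a_0}$, uniformly on
$K^+$ and along the sequence, where $a_0<\min_{K^+}\sigma-\frac12$. Then
almost surely
\[
\Bigl(\omega,\ \zeta_\omega\sum_n\frac{X(n)G_n^\infty}{n^s}\Bigr)\in\cS.
\]
\end{lemma}
\begin{proof}
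Define $\omega'=(X',Y)$ as follows. If $b_p\equiv0$, put $X'(p)=X(p)$. Given
$\omega$, choose the other $X'(p)$ independently, with density
$1+2\Re(\overline{b_p}z)$ on the unit circle. The law of $\omega'$ has bounded
density with respect to Haar measure. Hence the series for $Z_{\omega'}$
converges in mean square, and $(\omega',Z_{\omega'})\in\cS$ almost surely.

Given $Y$, the variable $X'(p)^j$ has mean $b_p$ for $j=1$ and mean $0$ for
$j\ge2$. Let $\xi(p^j)$ be $X'(p)^j$ minus this mean, and extend $\xi$
multiplicatively. Substituting, we find
\[
Z_{\omega'}=\zeta_{\omega'}\sum_n\xi(n)n^{-s}G_n.
\]
Since the densities are at most $2$, the conditional Gram matrix of
$1,\xi(p),\xi(p^2),\ldots$ is at most $\operatorname{diag}(1,2,2,\ldots)$. By
independence,
$\E\bigl(|\sum a_n\xi(n)|^2\mid Y\bigr)\ll_\varepsilon\sum n^\varepsilon|a_n|^2$.
The terms $n>n_0$ therefore have mean square
$\ll\sum_{n>n_0}n^{2a_0-2\sigma+\varepsilon}$, as do those of the limiting
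series. For $n\le n_0$ we eventually have $\xi(n)=X(n)$. Since
$\omega'\to\omega$, the pair $(\omega',Z_{\omega'})$ converges in probability
to the pair in the statement, and $\cS$ is closed.
\end{proof}

\subsection{Three auxiliary lemmas}
We begin with a crude form of the quadratic large sieve.

\begin{lemma}\label{lem:sieve}
If $D^3\ll M$, then for any complex numbers $a_m$,
\[
\sideset{}{^\flat}\sum_{d\le D}\Bigl|\sum_{m\le M}a_m\chi_d(m)\Bigr|^2
\ll M\sum_{m\le M}|a_m|^2.
\]
\end{lemma}
\begin{proof}
The Gram matrix of the vectors $(\chi_d(m))_{m\le M}$ has diagonal entries at
most $M$. Its other entries are sums of non-principal characters of modulus
at most $4D^2$. Its norm is therefore at most $M+4D^3$.
\end{proof}

\begin{lemma}\label{lem:approx}
Let $\mathcal R$ be a closed rectangle on which $\Re(z)<\beta$ and
$\eta|\Im(z)|\le1$, where $\eta>0$. Let $h$ be holomorphic near $\mathcal R$.
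For all large $N$ there are numbers $c_j$ \textup($j\ge N$\textup), only
finitely many non-zero, such that $|c_j|\le e^{j\eta\beta}$ and
$\sum_jc_je^{-j\eta z}\to h(z)$ uniformly on $\mathcal R$ as $N\to\infty$.
\end{lemma}
\begin{proof}
The map $x=e^{\eta(\beta-z)}$ sends $\mathcal R$ conformally onto an annular
sector outside the closed unit disc. Let $L$ be the union of the sector and
the disc, which has connected complement. By the Bernstein--Walsh theorem
\cite[Ch.~IV]{Wa}, any function that is holomorphic and bounded by $1$ on a
fixed neighborhood of $L$ is within $O(\vartheta^M)$ on $L$ of a polynomial of
degree at most $M$. Here $\vartheta<1$ and the implied constant depend only
on $L$ and the neighborhood.

Apply this to the function equal to $0$ near the disc and to $x^{-N}h(z)$
near the sector, which is bounded independently of $N$. Take $M$ to be a
large multiple of $N$ and multiply by $x^N$. We obtain polynomials
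$\sum_{j\ge N}a_jx^j$ that tend to $h$ on the sector and to $0$ on the disc.
Thus $|a_j|\le1$ for large $N$, and we put $c_j=a_je^{j\eta\beta}$.
\end{proof}

From now on $\eta\in(0,\frac12]$ is fixed, and sufficiently small in terms of
$K^+$ (and of $\alpha$, in the case of Theorem~\ref{thm:main}). Fix a smooth
probability density $\psi$ supported in $(0,\eta)$, and put
\[
\phi(z)=\int\psi(y)e^{-zy}\,dy.
\]
As $\eta$ is small, $\phi$ has no zero on $K_1^+\cup K_2^+$.

We shall use Gallagher's theorem \cite[Theorem~7]{Ga} (see also \cite{Mo}).
There are absolute constants $c_1,c_2>0$ such that, if $x/W\le y\le x$ and
$\exp\sqrt{\log x}\le W\le x^{c_1}$, then
\begin{equation}\label{eq:gal}
\sum_\chi\Bigl|\frac1y\sum_{x<p\le x+y}\chi(p)\log p-\mathfrak m(\chi)\Bigr|
\ll\Delta\exp\Bigl(-c_2\frac{\log x}{\log W}\Bigr).
\end{equation}
The sum is over primitive characters of conductor at most $W$. If none of
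them is exceptional, then $\Delta=1$, and $\mathfrak m(\chi)$ is $1$ for the
trivial character and $0$ for the others. Otherwise there is a single
exceptional character $\chi^*$, which is real, with a real zero $1-\delta^*$.
The only changes are then that $\mathfrak m(\chi^*)=-x_1^{-\delta^*}$ for some
$x_1\in[x,x+y]$, and that $\Delta=\min(1,\delta^*\log x)$.

\begin{lemma}\label{lem:weights}
There is an absolute constant $\gamma\in(0,\frac1{10})$ with the following
property. For all large $P$ there are real numbers
$u_p\ll_\varepsilon P^{\varepsilon-1}$, supported on $P<p\le Pe^\eta$, such
that
\[
\sum_pu_p\chi(p)(p/P)^{-z}
=\mathbf 1_{\chi\text{ \rm principal}}\,\phi(z)+O(P^{-\gamma})
\]
for all $z\in K_1^+\cup K_2^+$ and all real characters $\chi$ of modulus at
most $4P^\gamma$.
\end{lemma}
\begin{proof}
Put $R=4P^\gamma$ and $W=R^4$. Cut $(P,Pe^\eta]$ into
$\lceil P^{2\gamma}\rceil$ intervals of equal logarithmic length, and let
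$(x,x+y]$ be one of them. If $\gamma$ is small enough, then \eqref{eq:gal}
applies and its left side is at most $\Delta/4$.

Let $\mathcal X$ be the set of real primitive characters of conductor at most
$R$. If $\chi^*$ exists and has conductor at most $R^2$, enlarge $\mathcal X$
by the primitive characters inducing $\chi\chi^*$ for $\chi\in\mathcal X$. In
either case, a product of two members of $\mathcal X$ has conductor at most
$W$. Hence
\[
\Bigl(\frac1y\sum_{x<p\le x+y}\chi(p)\chi'(p)\log p\Bigr)_{\chi,\chi'\in\mathcal X}
=I-\vartheta J+B,
\]
where $B$ has norm at most $\Delta/4$ on $\ell^1(\mathcal X)$. If
$\mathcal X$ was enlarged, $J$ is the permutation matrix of multiplication by
$\chi^*$ and $\vartheta=x_1^{-\delta^*}$. If not, $\vartheta=0$.

Since $1-\vartheta\ge\Delta/2$, the matrix has an inverse of norm at most
$4/\Delta$. By Siegel's theorem this is $O_\varepsilon(P^\varepsilon)$. Let
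$(a_\chi)$ be the column of the inverse indexed by the trivial character, and
put $u'_p=y^{-1}\log p\sum_\chi a_\chi\chi(p)$ for $x<p\le x+y$. Then
$u'_p\ll_\varepsilon P^\varepsilon/y$. Moreover, for $\chi\in\mathcal X$ the
sum $\sum u'_p\chi(p)$ is $1$ if $\chi$ is trivial and $0$ otherwise.

Finally, multiply $u'_p$ by the integral of $\psi$ between $\log(x/P)$ and
$\log((x+y)/P)$, and call the result $u_p$. The lemma follows because
$(p/P)^{-z}$ varies by $O(P^{-2\gamma})$ on each interval.
\end{proof}

\section{Coupling the two sets of primes}\label{sec:couple}
In this section $\alpha,\sigma_0,\nu_0$ are as in Theorem~\ref{thm:main}. Put
\[
\lambda_0=\frac{18}\alpha,\qquad\tau=\frac{\gamma}{2\lambda_0+4},\qquad
\kappa=\frac{\alpha\tau}{10},\qquad\delta=\frac{\kappa}{3\lambda_0+6},
\]
so that $\delta\ge c\alpha^3$ for an absolute $c>0$. We assume that
$|\sigma-\sigma_0|<\delta$ and $|\nu-\nu_0|<\delta$ on $K^+$. In particular,
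$\sigma$ and $\nu$ lie in $[\frac12+\alpha,1-\alpha]$.

Write $x_p=X(p)p^{-s}$ and $y_p=Y(p)p^{-w}$, and define
\[
M_n=\sum_{(d,n)=1}\frac{Y(d)^2}{d^{2w}},\qquad
E_\omega=\sum_n\frac{\sq(n)X(n)M_n}{n^s}
=\prod_p\frac{1-x_p^2y_p^2}{(1-x_p^2)(1-y_p^2)}.
\]
Like $\zeta_\omega$, this is a unit of $\A$ depending continuously on
$\omega$. Theorem~\ref{thm:main} will follow quickly from the next result.

\begin{proposition}\label{prop:shift}
Let $\lambda\in[\lambda_0,\lambda_0+1]$, let $h$ be a polynomial in one
variable, and put $g(s,w)=\phi(s)\phi(w)h(\lambda s+w)$. Then almost surely
\[
(\omega,\ Z_\omega+\zeta_\omega E_\omega g)\in\cS.
\]
\end{proposition}

We first construct the biases. Let $N$ be large, and put $Q_j=e^{j\eta}$ and
$P_j=Q_j^\lambda$. Apply Lemma~\ref{lem:approx} with $z=\lambda s+w$ and
$\beta=\lambda\sigma_0+\nu_0+(\lambda+1)\delta$. It gives numbers $c_j$
($j\ge N$) such that, on $K^+$,
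\begin{equation}\label{eq:c}
\sum_jc_jP_j^{-s}Q_j^{-w}\to h(\lambda s+w)\quad(N\to\infty),\qquad
|c_j|P_j^{-\sigma}Q_j^{-\nu}\le Q_j^{2\kappa/3}.
\end{equation}
Let $(u_p)$ and $(v_q)$ be the weights of Lemma~\ref{lem:weights} at $P_j$ and
at $Q_j$. We say that $p$ has \emph{level} $j$ if $P_j<p\le P_je^\eta$, and
for such $p$ we set
\[
b_p=c_ju_p\sum_{Q_j<q\le Q_{j+1}}v_q\overline{Y(q)}\chi_q(p),
\qquad z_p=b_pp^{-s}.
\]
All other $b_p$ are zero. Different levels involve disjoint sets of primes
$q$, so the corresponding families $(z_p)$ are independent.

Fix a level and omit it from the notation. For large $N$, and any constants
$\epsilon_p$ with $|\epsilon_p|\le1$, we have
\begin{align}
\sum_p\|z_p\|_\infty&\le Q^{\nu+\kappa}\le Q,\label{eq:l1}\\
\sum_p\|z_p\|_2^2&\le P^{-1}Q^{2\nu-1+2\kappa},\label{eq:l2}\\
\Bigl\|\sum_p\epsilon_pz_p\Bigr\|_2&\le Q^{\nu-1+\kappa}.\label{eq:leak}
\end{align}
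The first two bounds are immediate from \eqref{eq:c} and the sizes of the
weights. For the third, the square of the left side is
\[
|c_j|^2\sum_qv_q^2\Bigl|\sum_p\epsilon_pu_pp^{-s}\chi_q(p)\Bigr|^2,
\]
and we apply Lemma~\ref{lem:sieve}. It is essential that \eqref{eq:leak} holds
for arbitrary $\epsilon_p$, since we know nothing about $\chi_d(p)$ when $d$
is large. Finally $b_p\ll QP^{\sigma-1}\le Q^{-17}$, so the $b_p$ do form a
bias.

A \emph{type} is a non-zero, finitely supported vector $k=(k_j)_{j\ge N}$ of
non-negative integers. A squarefree $m$ has type $k$ if it is a product of
$k_j$ primes of level $j$ for each $j$. Put
\[
|k|=\sum_jk_j,\qquad H=H(k)=\prod_jQ_j^{k_j},
\]
so that such $m$ satisfy $m\le2^{|k|}H^\lambda$. By \eqref{eq:G} we have
$G_n=F_n+\sum_kG_{n,k}$, where
\[
G_{n,k}=\sum_d\frac{Y(d)\chi_d(n)}{d^w}T_k(d),\qquad
T_k(d)=\sum_{\substack{m\text{ of type }k\\(m,n)=1}}\frac{b(m)\chi_d(m)}{m^s}.
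\]
If $|k|=1$ and $k_j=1$, we define
\[
R_{n,k}=\sq(n)\,\phi(s)\phi(w)\,c_jP_j^{-s}Q_j^{-w}M_n.
\]
If $|k|\ge2$, we put $R_{n,k}=0$.

\begin{proposition}\label{prop:types}
Uniformly for large $N$, all $n$ and $k$, and $(s,w)\in K^+$,
\[
\|G_{n,k}-R_{n,k}\|_2\ll n^{\alpha/2}H^{-\kappa}.
\]
\end{proposition}

Let $Q$ be the largest $Q_j$ with $k_j\ne0$, and write $P=Q^\lambda$ and
$H=QH'$. The proof has four steps:
\begin{enumerate}[(1)]
\item We bound the individual sums $T_k(d)$, and discard the large $d$.
\item If $H'\ge Q^{1/2}$, we factor $T_k$ and use the large sieve twice.
\item If $H'<Q^{1/2}$, we use the large sieve for the largest prime alone.
This is enough unless $H'$ and $n$ are both small.
\item In the remaining case we evaluate $G_{n,k}$ by
Lemma~\ref{lem:weights}.
\end{enumerate}

\begin{proof}
As $N$ is large, any fixed constant raised to the power $|k|$ is at most
$H^\kappa$. We also use Khintchine's inequality
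$\E|A|^{2i}\le i!\,\|A\|_2^{2i}$, valid for linear forms $A$ in the
$\overline{Y(q)}$.

\medskip\noindent\emph{Step} (1). We claim that, for every $d$,
\begin{equation}\label{eq:T}
\|T_k(d)\|_2\le H^{\nu-1+2\kappa},\qquad
\E\sum_{m\text{ of type }k}\Bigl|\frac{b(m)}{m^s}\Bigr|^2
\le H^{2\nu-1-\lambda+2\kappa}.
\end{equation}
Both expressions factor over the levels. By independence we may assume that
there is one level, with $k_j=i$.

Then $T_k(d)$ is the coefficient of $t^i$ in $\prod_p(1+t\epsilon_pz_p)$,
where $\epsilon_p=\chi_d(p)\mathbf1_{p\nmid n}$. Put
$A=|\sum\epsilon_pz_p|$ and $B=(\sum|z_p|^2)^{1/2}$. Since
$|1+z|\le\exp(\Re(z)+\frac12|z|^2)$, Cauchy's estimate on the circle
$|t|=\sqrt i/(A+B)$ gives
\[
|T_k(d)|\le\bigl(e^{3/2}(A+B)/\sqrt i\,\bigr)^i.
\]
By the inequalities of Khintchine and Minkowski, together with \eqref{eq:l2}
and \eqref{eq:leak}, both $\|A\|_{2i}$ and $\|B\|_{2i}$ are at most
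$\sqrt i\,Q^{\nu-1+\kappa}$. This proves the first claim. For the second, the
inequalities of H\"older and Khintchine give
$\E\prod_{p\mid m}|z_p|^2\le i!\prod_{p\mid m}\|z_p\|_2^2$. The sum of this
over $m$ is at most $(\sum_p\|z_p\|_2^2)^i$, and we apply \eqref{eq:l2}.

Now put $D=H^{2/\alpha}$. Expanding $T_k$ and using \eqref{eq:l1}, we see that
the terms $d>D$ of $G_{n,k}$ have $L^2$ norm at most
\[
H\max_m\Bigl\|\sum_{d>D}\frac{Y(d)\chi_d(nm)}{d^w}\Bigr\|_2
\ll HD^{-\alpha}=H^{-1}.
\]
In the other terms we take absolute values, and write the variable of
summation as $d\ell^2$ with $d$ squarefree. Since $\sum\ell^{-2\nu}\ll1$,
\begin{equation}\label{eq:head}
\|G_{n,k}\|_2\ll H^{-1}+\sup_\ell
\Bigl\|\sideset{}{^\flat}\sum_{d\le D}d^{-\nu}|T_k(d\ell^2)|\Bigr\|_2.
\end{equation}
The only effect of $\ell$ is to add the condition $(m,\ell)=1$ in $T_k$. Our
estimates will be uniform in $\ell$, so we suppress it.

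\medskip\noindent\emph{Step} (2). Suppose that $H'\ge Q^{1/2}$. Then each
factor $Q_j$ of $H$ is at most $H^{2/3}$. We can therefore write $k=k'+k''$
with $H(k'),H(k'')\ge H^{1/3}$.

Color the primes red or blue, independently and with equal probability. Let
$T'$ be the part of $T_{k'}$ using only red primes, and $T''$ the part of
$T_{k''}$ using only blue primes. For $m$ of type $k$, the probability that
the red part of $m$ has type $k'$ is a number $\varpi\ge2^{-|k|}$ independent
of $m$. So $T_k$ is the average of $\varpi^{-1}T'T''$ over the colorings.

Since $D^3\le H^{\lambda/3}$, Lemma~\ref{lem:sieve} applies to both factors.
By the Cauchy--Schwarz inequality, for every coloring,
\[
\sideset{}{^\flat}\sum_{d\le D}|T'(d)T''(d)|
\ll\Bigl(2^{|k|}H^\lambda\sum_{m\text{ of type }k}
\Bigl|\frac{b(m)}{m^s}\Bigr|^2\Bigr)^{1/2}.
\]
By \eqref{eq:T}, it follows that $\sum^\flat_{d\le D}|T_k(d)|$ has $L^2$ norm
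$O(H^{\nu-1/2+2\kappa})$. In \eqref{eq:head} we use this for $d>H^{1/2}$, and
the first bound of \eqref{eq:T} for $d\le H^{1/2}$. We obtain
\[
\|G_{n,k}\|_2\ll H^{-1}+H^{-\frac\nu2}H^{\nu-\frac12+2\kappa}
+H^{\frac{1-\nu}2}H^{\nu-1+2\kappa}
\ll H^{-\frac\alpha2+2\kappa}\le H^{-\kappa}.
\]

\medskip\noindent\emph{Step} (3). Suppose that $H'<Q^{1/2}$. Then exactly one
prime has the top level, and $T_k(d)=A(d)\widetilde T(d)$. Here $A(d)$ is the
sum over that prime, and $\widetilde T(d)$ involves only lower levels. By
\eqref{eq:T} we have $\|\widetilde T(d)\|_2\le(H')^{-\alpha/2}$. Conditioning
on the top level and using Minkowski's inequality, we bound the norm in
\eqref{eq:head} by
\[
(H')^{-\alpha/2}
\Bigl\|\sideset{}{^\flat}\sum_{d\le D}d^{-\nu}|A(d)|\Bigr\|_2.
\]
In the last norm, the terms $d\le Q$ contribute
$O(Q^{1-\nu}Q^{\nu-1+\kappa})$, by \eqref{eq:leak}. For $d>Q$ we use the
Cauchy--Schwarz inequality, Lemma~\ref{lem:sieve} and \eqref{eq:l2}, noting
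that $D^3\le Q^{9/\alpha}\le P$. These terms contribute
$O(Q^{1/2-\nu}Q^{\nu-1/2+\kappa})$. Hence
\begin{equation}\label{eq:top}
\|G_{n,k}\|_2\ll Q^\kappa(H')^{-\alpha/2}.
\end{equation}

If $H'\ge Q^\tau$, this is $O(Q^{-4\kappa})=O(H^{-\kappa})$, and $R_{n,k}=0$.
If $n>Q^{\gamma/2}$, then by \eqref{eq:top} and \eqref{eq:c} both $G_{n,k}$
and $R_{n,k}$ have norm
\[
\ll Q^\kappa\le Q^{3\kappa}H^{-\kappa}\le n^{6\kappa/\gamma}H^{-\kappa}
\le n^{\alpha/2}H^{-\kappa}.
\]
The proposition follows in both cases.

\medskip\noindent\emph{Step} (4). Suppose finally that $H'<Q^\tau$ and
$n\le Q^{\gamma/2}$. No prime of the top level $j$ divides $n$, so
\begin{equation}\label{eq:peel}
G_{n,k}=\sum_m\frac{b(m)}{m^s}\mathcal L(nm),\qquad
\mathcal L(r)=\sum_{p\text{ of level }j}z_pF_{rp}.
\end{equation}
Here $m$ runs over the possible products of the remaining primes, with $m=1$
if $|k|=1$. It is squarefree and coprime to $n$, and
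$m\le(H')^{\lambda+1}\le Q^{\gamma/2}$. Thus we only need $\mathcal L(r)$ for
$r\le Q^\gamma$.

Put
\[
U(d)=\sum_pu_p\chi_d(p)(p/P)^{-s},\qquad
V(r)=\sum_qv_q\chi_q(r)(q/Q)^{-w}.
\]
By the definition of $b_p$,
\[
\mathcal L(r)=c_jP^{-s}\sum_{q}\sum_d
v_q\overline{Y(q)}\,Y(d)\,d^{-w}\chi_d(r)U(dq).
\]
The terms with $q\nmid d$ are mutually orthogonal. By \eqref{eq:leak}, their
sum has mean square at most
\[
\sum_dd^{-2\nu}\Bigl\|\sum_pz_p\chi_d(p)\Bigr\|_2^2\ll Q^{2\kappa-2\alpha}.
\]
In the other terms write $d=q\ell$. Since $U(\ell q^2)=U(\ell)$, they sum to
\[
c_jP^{-s}Q^{-w}\,V(r)\sum_\ell\frac{Y(\ell)\chi_\ell(r)U(\ell)}{\ell^w}.
\]
By Lemma~\ref{lem:weights} we have $V(r)=\sq(r)\phi(w)+O(Q^{-\gamma})$.
Similarly $U(\ell)=\sq(\ell)\phi(s)+O(P^{-\gamma})$ for $\ell\le P^\gamma$,
while $U(\ell)\ll P^\varepsilon$ for all $\ell$. So the sum over $\ell$ differs
from $\phi(s)M_r$ by $O(P^{\varepsilon-\alpha\gamma})=O(Q^{-\gamma})$ in
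$L^2$. Altogether,
\[
\bigl\|\mathcal L(r)-\sq(r)\phi(s)\phi(w)c_jP^{-s}Q^{-w}M_r\bigr\|_2
\ll Q^{\kappa-\alpha}+Q^{\kappa-\gamma}.
\]

We insert this in \eqref{eq:peel}. Since $nm$ can be a square only if $m=1$,
the main terms give $R_{n,k}$. By \eqref{eq:l1}, summing over $m$ multiplies
the error by at most $H'<Q^\tau$. As $\tau+3\kappa\le\min(\alpha,\gamma)$, the
total error is $O(Q^{-2\kappa})=O(H^{-\kappa})$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:shift}]
As $N\to\infty$,
\[
\sum_kH(k)^{-\kappa}=\prod_{j\ge N}(1-Q_j^{-\kappa})^{-1}-1\to0.
\]
Hence Proposition~\ref{prop:types} and \eqref{eq:c} give
\[
\|G_n-F_n-\sq(n)gM_n\|_2=o(1)\,n^{\alpha/2},
\]
uniformly in $n$ and on $K^+$. Now apply Lemma~\ref{lem:bias} with
$a_0=\alpha/2$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}
For $g\in\A$, let $\Phi_g$ be the homeomorphism
$(\omega,f)\mapsto(\omega,f+\zeta_\omega E_\omega g)$ of $\Omega\times\A$. The
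set
\[
\mathcal G=\{g\in\A:\Phi_g(\cS)\subseteq\cS\}
\]
is closed, and is stable under addition. If $g$ is as in
Proposition~\ref{prop:shift}, then $\Phi_g^{-1}(\cS)$ is a closed set
containing $(\omega,Z_\omega)$ almost surely. It therefore contains $\cS$, so
$g\in\mathcal G$.

As $\lambda$ ranges over $[\lambda_0,\lambda_0+1]$, the powers
$(\lambda s+w)^i$ span the homogeneous polynomials of degree $i$. Hence
$\mathcal G$ contains $\phi(s)\phi(w)$ times every polynomial in $s$ and $w$.
Since $\phi(s)\phi(w)$ is a unit of $\A$, it follows that $\mathcal G=\A$.

Now take any $(\omega,f_0)\in\cS$. As $\zeta_\omega E_\omega$ is also a unit,
$\cS$ contains $(\omega,f)$ for every $f\in\A$. The theorem follows from
Lemma~\ref{lem:transfer}.\qed

\section{Proof of Theorem \ref{thm:theta}}
Here the biases need not depend on $Y$. There are two steps:
\begin{enumerate}[(1)]
\item We change finitely many of the $L$-functions in $Z_\omega$ without
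disturbing the others.
\item We show that the functions obtained in this way are dense in $\A$.
\end{enumerate}

\medskip\noindent\emph{Step} (1). For squarefree $d$, let $g_d(s)$ be
polynomials, all but finitely many of them zero. Choose $\beta$ with
$\max_{K^+}\sigma<\beta<a'$, and put $P_j=e^{j\eta}$. By
Lemma~\ref{lem:approx} there are numbers $c_{d,j}$ ($j\ge N$) with
$|c_{d,j}|\le P_j^\beta$ and $\phi(s)\sum_jc_{d,j}P_j^{-s}\to g_d(s)$ on
$K_1^+$. We take them to be zero when $g_d=0$. Since $\beta<1$, the numbers
\[
b_p=\frac{\log p}p\sum_{d,j}c_{d,j}\chi_d(p)\,\psi\bigl(\log(p/P_j)\bigr)
\]
form a bias for large $N$.

The function $\phi$ decays rapidly in vertical strips, so the explicit formula
gives
\[
\sum_p\frac{\chi_r(p)\log p}{p^{1+s}}\psi\bigl(\log(p/P)\bigr)
=\sq(r)\phi(s)P^{-s}+O\bigl(P^{\Theta-1-\sigma}\log3r\bigr).
\]
Now $\beta+\Theta-1-\sigma<0$ on $K^+$. Writing $r_0$ for the squarefree part
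of $r$, we deduce that
\[
\prod_{p\nmid n}\Bigl(1+\frac{b_p\chi_r(p)}{p^s}\Bigr)
=\exp\bigl(g_{r_0}(s)+o(\log3nr)\bigr)\qquad(N\to\infty),
\]
uniformly in $n$ and $r$. By \eqref{eq:G} and the orthogonality of the $Y(r)$,
the hypotheses of Lemma~\ref{lem:bias} hold with
$G_n^\infty=\sum_rY(r)\chi_r(n)r^{-w}\exp g_{r_0}(s)$. Thus almost surely
\begin{equation}\label{eq:replace}
\Bigl(\omega,\ Z_\omega+\sideset{}{^\flat}\sum_d(e^{g_d}-1)Z_d\Bigr)\in\cS,
\end{equation}
where $Z_d$ is $\zeta_\omega$ times the sum of the terms
$X(n)Y(r)\chi_r(n)n^{-s}r^{-w}$ with $r_0=d$.

Comparing Euler factors, we find that $Z_d=W_\omega\,Y(d)L_d(s)\,d^{-w}J_d$,
where
\[
W_\omega=\zeta_\omega\prod_p(1-y_p^2)^{-1},\quad
L_d=\prod_p(1-\chi_d(p)x_p)^{-1},\quad
J_d=\prod_p(1-\chi_d(p)x_py_p^2),
\]
with $x_p,y_p$ as in Section~\ref{sec:couple}. Here $W_\omega$ is a unit of
$\A$. The series $\sum_p\chi_d(p)x_p$ converges almost surely for
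$\sigma>\frac12$, so $L_d$ has a holomorphic logarithm there.

Fix an $\omega$ such that all these logarithms exist, such that
$\sum^\flat_{d\le D}Z_d\to Z_\omega$ along some sequence of $D$, and such that
\eqref{eq:replace} holds whenever the $g_d$ have coefficients in
$\mathbb Q(i)$. Almost every $\omega$ will do. We can then replace any finite
number of the factors $Y(d)L_d(s)$ by functions arbitrarily close to
prescribed ones of the form $A_de^{B_ds}$, where $A_d$ may be zero. Since
$\cS$ is closed, it contains
\begin{equation}\label{eq:finite}
\Bigl(\omega,\ W_\omega\sideset{}{^\flat}\sum_dA_de^{B_ds}d^{-w}J_d\Bigr)
\end{equation}
for every finite sum of this shape.

\medskip\noindent\emph{Step} (2). For squarefree $r$, M\"obius inversion and
the P\'olya--Vinogradov inequality give
\[
\sideset{}{^\flat}\sum_{d\le x}\chi_d(r)
=\mathbf1_{r=1}\frac{4x}{\pi^2}+O\bigl(x^{1/2}r^{1/3}\bigr).
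\]
We have $J_d=\sum_r\mu(r)\chi_d(r)X(r)Y(r)^2r^{-s-2w}$ and
$\sigma+2\nu>\frac32$. Hence $\sum^\flat_{d\le x}J_d=4x/\pi^2+O(\sqrt x)$, and
partial summation yields
\[
\frac{\pi^2}4\sideset{}{^\flat}\sum_d
\frac{\psi(\log(d/P))}{d}\,d^{-w}J_d
=\phi(w)P^{-w}+O\bigl(P^{-1/2-\nu}\bigr).
\]
Let $h$ be a polynomial. Apply Lemma~\ref{lem:approx} to $h/\phi$ on $K_2^+$,
with an exponent $\beta<1$. The error terms above contribute
$\ll\sum_{j\ge N}P_j^{\beta-1/2-\nu}$, which tends to $0$. So $h(w)$ is a limit
in $\A$ of finite sums $\sum^\flat A_dd^{-w}J_d$ in which every $d$ is as
large as we please.

Using disjoint ranges of $d$ for the different terms, we can therefore
approximate any finite sum $\sum_ie^{B_is}h_i(w)$ by sums as in
\eqref{eq:finite}. Such functions are dense in $\A$. Thus $\cS$ contains
$\{\omega\}\times\A$, and the theorem follows from
Lemma~\ref{lem:transfer}.\qed

\end{document}
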